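\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\g}{\mathbf g}
\newcommand{\z}{\mathbf z}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The Total Variation Flow of White Noise]{The Total Variation Flow of White Noise:\\ Sharp Extinction Times and Decay Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

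\keywords{Total variation flow, Random walk, White noise, Extinction time, Coarsening, Meyer norm.\\
\indent 2020 {\it Mathematics Subject Classification:} 35R02, 35K67, 35R60, 60G15, 94A08.}

\begin{abstract}
We determine how long the Total Variation Flow (TVF) takes to remove Gaussian white noise. Consider a finite metric random walk space of volume $N$, with bounded jumps, volume growth $r^D$ and a Poincar\'e inequality. We prove that the expected extinction time has order $N^{1/D-1/2}$ if $D<2$, $\log N$ if $D=2$, and $\sqrt{\log N}$ if $D>2$, and that the noise decays like $t^{-D/(2-D)}$, $e^{-\Theta(t)}$ and $e^{-\Theta(t^2)}$, respectively. All these estimates are two-sided. The planar result also holds for the classical TVF, and its lower bound holds whatever image is added to the noise. On a planar grid the Rudin--Osher--Fatemi model removes the noise at parameter $(\log N)^{3/4}$, so the flow is slower than that model by an unbounded factor. Finally, for $D>2$ we identify the leading constant on vertex-transitive spaces.
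\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Preliminaries}

A metric random walk space $[X,d,m]$ attaches to each point $x$ of a metric space a probability measure $m_x$, the law of one jump from $x$. A digital image is a function on such a space: the points are the pixels, and the jumps are given by local or nonlocal weights between them. Maz\'on, Solera and Toledo \cite{MST} constructed the total variation flow in this setting. They showed that, on a finite connected space, the solution with datum $f$ reaches the mean $\ov f$ at a finite time $T^*(f)$, and that
\begin{equation}\label{eq:MST}
\|f-\ov f\|_{m,*}\le T^*(f)\le \kappa^{-1}\|f-\ov f\|_2 .
\end{equation}
Here $\|\cdot\|_{m,*}$ is the norm dual to the total variation, introduced in the continuum by Meyer \cite{Meyer}, and $\kappa$ is a Sobolev--Poincar\'e constant. For other extinction time estimates see \cite{ACDM}, \cite{BBCN} and \cite{GK}.

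Total variation was brought into Image Processing by Rudin, Osher and Fatemi \cite{ROF} in order to remove noise, so the first datum for which one wants to know $T^*$ is white noise. For this datum the two sides of \eqref{eq:MST} are far apart. On an $n\times n$ image the right-hand side has order $n$. The left-hand side has order $(\log n)^{3/4}$, by work of Leighton and Shor \cite{LS}, Talagrand \cite{Tal}, and Ding and Wirth \cite{DW}; see also \cite{COP}. It is the smallest $\lambda$ for which the minimizer of the ROF functional
$$\tfrac12\|u-f\|_2^2+\lambda\, TV_m(u)$$
is constant. The ROF model is one implicit Euler step of the flow. On the line the two coincide (\cite{SWBMW}, \cite{BBCN}), while on graphs they need not (\cite{KSS}). The action of the ROF model on noise can be studied through its variational characterization (see, for instance, \cite{HR}), but the flow has no such characterization at a fixed time. To our knowledge, the order of its extinction time for white noise was not known in any dimension greater than one.

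The purpose of this paper is to find this order, together with the rate at which the noise decays. Let $W$ be white noise on a space of volume $N$ and dimension $D$ (Definition~\ref{def:dim}), and let $\delta(t)$ be the root mean square of the noise left at time $t$. In Theorems~\ref{thm:sub}, \ref{thm:crit} and \ref{thm:super} we prove matching upper and lower bounds for each entry of the following table, with constants independent of $N$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & 1\le D<2 & D=2 & D>2\\ \hline
\E\,T^*(W) & N^{1/D-1/2} & \log N & \sqrt{\log N}\\
\delta(t) & t^{-D/(2-D)} & e^{-\Theta(t)} & e^{-\Theta(t^2)}
\end{array}
$$
For $D>2$ we show moreover that $\|W\|_2\asymp\sqrt N$ can be replaced in \eqref{eq:MST} by $(1+o(1))\sqrt{2\log N}$, and that this is asymptotically exact on vertex-transitive spaces (Theorem~\ref{thm:const}).

The main case is $D=2$, which is that of images. It is the only dimension in which the Meyer norm can give the wrong order: on the square grid the flow needs a time larger than the ROF threshold by a factor $(\log n)^{1/4}$ (Corollary~\ref{cor:rof}). The lower bound $T^*(f+W)\ge c\log N$ holds with high probability for every clean image $f$. The planar results are also true for the classical flow $u_t={\rm div}(Du/|Du|)$ (Theorem~\ref{thm:classical}).

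The planar lower bound cannot follow from the boundedness of the flux alone, since the ROF model shares that property. We obtain it from the averaged Jacobian of the flow, which is a Markov kernel. We prove a local maximum principle for this kernel (Lemma~\ref{lem:max}) and deduce that it spreads at most exponentially fast. The underlying scaling is that a shift of the noise by $1/R$ on a disc of radius $R$ has bounded Gaussian cost and competes with the perimeter of the disc. This observation comes from the theory of the random field Ising model (\cite{IM}, \cite{AW}, \cite{AP}).

The upper bound for $D\le2$ rests on a Sobolev inequality for random functions. Its proof combines Gaussian isoperimetry with the truncation argument of Ledoux \cite{LedSob} for the inequality of Cohen, DeVore, Petrushev and Xu \cite{CDPX}. The use of interpolation and energy dissipation to estimate coarsening rates goes back to Kohn and Otto \cite{KO}. For white noise as initial datum of the Allen--Cahn equation, see \cite{HLR}.

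\subsection{Metric Random Walk Spaces of Dimension $D$}
Let $[X,d,m]$ be a finite metric random walk space with reversible measure $\nu$, so that $w_{xy}:=\nu(\{x\})\,m_x(\{y\})$ is symmetric. We write $N:=\nu(X)$ and $L:={\rm diam}\,X$. Norms and scalar products are those of $L^p(X,\nu)$, and $\ov u:=N^{-1}\int_Xu\,d\nu$. The total variation and the perimeter are
$$TV_m(u):=\frac12\sum_{x,y}w_{xy}|u(y)-u(x)|,\qquad P_m(A):=TV_m(\chi_A),$$
and the coarea formula reads $TV_m(u)=\int_\R P_m(\{u>s\})\,ds$. Balls are open, and $M_ru(x)$ is the $\nu$-average of $u$ on $B(x,r)$.

\begin{definition}\label{def:dim}
Let $D,\Lambda\ge1$. The space has {\it dimension $D$}, with constant $\Lambda$, if
\begin{enumerate}
\item[(H1)] $d(x,y)\ge1$ for $x\ne y$, and $w_{xy}=0$ whenever $d(x,y)>\Lambda$;
\item[(H2)] $\Lambda^{-1}r^D\le\nu(B(x,r))\le\Lambda r^D$ for $x\in X$ and $1\le r\le2L$;
\item[(H3)] $\|u-M_ru\|_1\le\Lambda r\,TV_m(u)$ for all $u$ and all $r\ge1$.
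\end{enumerate}
\end{definition}

\begin{example}\label{ex:grid}
(1) Let $X=\{1,\dots,n\}^D$ with the $\ell^\infty$ distance. Take any symmetric weights $0\le w_{xy}\le\Lambda_0$ which vanish for $d(x,y)>\Lambda_0$ and are at least $1/\Lambda_0$ on the edges of the grid. This covers nonlocal models with a fixed search window. Conditions (H1) and (H2) are clear, with $\Lambda=\Lambda(D,\Lambda_0)$. For (H3), join each pair of points at distance less than $r$ by changing one coordinate after another. Every edge lies on at most $C r^{D+1}$ of these paths, and (H3) follows from the triangle inequality. Discrete tori are treated in the same way.

\noindent(2) By the {\it standard} grid or torus we mean the one with weight $1/(2D)$ on each edge, and with loops at the boundary points which make $\nu$ the counting measure.
\end{example}

Throughout, the space has dimension $D$. The letters $c,C$ denote positive constants depending only on $D$ and $\Lambda$, and $N$ is assumed larger than such a constant. Note that $\Lambda^{-1}\le\nu(\{x\})\le\Lambda$ and $cL^D\le N\le CL^D$. The upper bound in (H2) holds for all $r\ge1$. Since $M_r$ is the identity for $r\le1$, (H3) holds for all $r>0$. Finally, $\|M_ru\|_1\le C\|u\|_1$ and, $\nu$ being doubling, the maximal function $M^*u:=\sup_rM_r|u|$ satisfies $\|M^*u\|_2\le C\|u\|_2$.

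\subsection{The Total Variation Flow}
We recall the facts that we need from \cite[Sections 3 and 4]{MST}. For each datum $f$ there is a unique absolutely continuous $u(t)=S_tf$ with $u(0)=f$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:flow}
u_t(x)=\int_X\g(x,y)\,dm_x(y),\qquad \g(x,y)=-\g(y,x)\in\sign(u(y)-u(x)),
\end{equation}
where $\g$ depends on $t$ and $\sign(0)=[-1,1]$. The maps $S_t$ form an order preserving semigroup of contractions in every $L^p(X,\nu)$. They are odd, preserve the mean and commute with the addition of constants. From \eqref{eq:flow},
\begin{equation}\label{eq:basic}
|u_t|\le1,\qquad |\langle u_t,\varphi\rangle|\le TV_m(\varphi),\qquad \frac{d}{dt}\|u\|_2^2=-2\,TV_m(u).
\end{equation}
The bounds \eqref{eq:MST} hold with $T^*(f):=\inf\{t:S_tf=\ov f\}$ and
$$\|f\|_{m,*}:=\sup_{TV_m(\varphi)\le1}\langle f,\varphi\rangle,\qquad \kappa:=\inf_{u\ne\ov u}\frac{TV_m(u)}{\|u-\ov u\|_2}.$$

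\subsection{White Noise and Gaussian Inequalities}
{\it White noise} is the standard Gaussian vector $W$ of $L^2(X,\nu)$. That is, the variables $\nu(\{x\})^{1/2}W(x)$ are independent standard Gaussians. Other noise levels reduce to this one, since $S_t(\sigma f)=\sigma S_{t/\sigma}f$. We set
$$\delta(t)^2:=\frac1N\,\E\|S_tW-\ov W\|_2^2 .$$

If $F=F(W)$ is real valued and $\sigma$-Lipschitz, then (see \cite{LedBook})
\begin{equation}\label{eq:G1}
\Var F\le\sigma^2,\qquad \Pb(F-\E F\ge h)\le e^{-h^2/2\sigma^2}\quad(h\ge0).
\end{equation}
If $F$ is also odd, then
\begin{equation}\label{eq:G2}
\Pb(|F|>s+h)\le e^{-h^2/2\sigma^2}\,\Pb(|F|>s)\quad(s,h\ge0).
\end{equation}
Indeed, let $\Psi$ be the tail function of a standard Gaussian. By oddness, $\Pb(F>s)=\Psi(\beta)$ with $\beta\in[0,\infty]$, and the Gaussian isoperimetric inequality gives $\Pb(F>s+h)\le\Psi(\beta+h/\sigma)\le e^{-h^2/2\sigma^2}\Psi(\beta)$.

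Next, let $q:\R\to\R$ be nondecreasing and Lipschitz, and let $\gamma,\gamma'$ be independent standard Gaussians. Since $2\Psi(s)(1-\Psi(s))\le e^{-s^2/2}$, we have
\begin{equation}\label{eq:G3}
\E|q(\gamma)-q(\gamma')|=2\int_\R q'\,\Psi(1-\Psi)\,ds\le\sqrt{2\pi}\,\E q'(\gamma)=\sqrt{2\pi}\,\E[\gamma q(\gamma)].
\end{equation}

The following lemma turns decay estimates into estimates of the extinction time.

\begin{lemma}\label{lem:time}
Let $f$ be deterministic and $Y_t:=\|S_t(f+W)-\ov{f+W}\|_2$. Then
$$T^*(f+W)\le t+\kappa^{-1}Y_t,\qquad \Pb\big(T^*(f+W)\le t\big)\le\exp\big(\tfrac12-\tfrac12\E Y_t^2\big).$$
In particular, if $t_0$ is the first time at which $N\delta(t_0)^2=1$, then $\E T^*(W)\le t_0+\kappa^{-1}$.
\end{lemma}
\begin{proof}
The first inequality is \eqref{eq:MST} applied at time $t$. Since $Y_t$ is a $1$-Lipschitz function of $W$, \eqref{eq:G1} gives $\Pb(Y_t=0)\le\exp(-(\E Y_t)^2/2)$ and $(\E Y_t)^2\ge\E Y_t^2-1$.
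\end{proof}

\section{Isoperimetric and Kato type Inequalities}

This section contains three deterministic estimates. The first follows the argument of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{lem:iso}
If $0<\nu(A)\le N/2$, then $P_m(A)\ge c\,\nu(A)^{1-1/D}$. Moreover,
$$cN^{-(1/D-1/2)^+}\le\kappa\le C.$$
\end{lemma}
\begin{proof}
Let $r:=\min\{(2\Lambda\nu(A))^{1/D},2L\}$. Every ball of radius $r$ has measure at least $2\nu(A)$, so $M_r\chi_A\le1/2$, and (H3) gives $\nu(A)/2\le\Lambda rP_m(A)$. This proves the first claim, and hence $P_m(A)\ge cN^{-(1/D-1/2)^+}\nu(A)^{1/2}$. If $\mu$ is a median of $u$, Minkowski's inequality gives
$$\|u-\ov u\|_2\le\|u-\mu\|_2\le\int_\mu^\infty\nu(u>s)^{1/2}ds+\int_{-\infty}^\mu\nu(u<s)^{1/2}ds,$$
and the lower bound on $\kappa$ follows from the coarea formula. For the upper bound take $u=\chi_{\{x\}}$.
\end{proof}

The second is a localized form of the $L^1$-contraction property, in the manner of Kato's inequality. We write $|\nabla\psi|(x):=\int_X|\psi(y)-\psi(x)|\,dm_x(y)$.

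\begin{lemma}\label{lem:kato}
Let $u,u'$ be two solutions, $v:=u'-u$, $\psi:X\to[0,\infty)$ and $a,b\in\R$. For a.e.\ $t$,
$$\frac{d}{dt}\int_X\psi\,(v-a-bt)^+d\nu\le\int_{\{v>a+bt\}}\big(|\nabla\psi|-b\psi\big)\,d\nu .$$
\end{lemma}
\begin{proof}
Let $h:=\chi_{\{v>a+bt\}}$, and let $\g,\g'$ be as in \eqref{eq:flow}. The left-hand side equals $\int\psi h\,(v_t-b)\,d\nu$. By antisymmetry,
$$\int_X\psi h\,v_t\,d\nu=-\frac12\sum_{x,y}w_{xy}(\g'-\g)(x,y)\Big[\psi(y)\big(h(y)-h(x)\big)+h(x)\big(\psi(y)-\psi(x)\big)\Big].$$
If $h(y)>h(x)$, then $u'(y)-u'(x)>u(y)-u(x)$, and so $\g'(x,y)\ge\g(x,y)$. Thus $(\g'-\g)(x,y)(h(y)-h(x))\ge0$, and the first term in the bracket gives a nonpositive contribution. Since $|\g'-\g|\le2$, the second contributes at most $\int h|\nabla\psi|\,d\nu$.
\end{proof}

\begin{corollary}\label{cor:local}
If $f=f'$ on $B(z,R)$, $R\ge1$, then $|S_tf'(z)-S_tf(z)|\le Ct/\sqrt R$.
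\end{corollary}
\begin{proof}
Let $v:=S_tf'-S_tf$, $\eta:=R^{-1/2}$ and $\psi:=(e^{-\eta d(z,\cdot)}-e^{-\eta R})^+$. By (H1),
$$|\nabla\psi|\le b\,(\psi+e^{-\eta R})\,\chi_{B(z,R+\Lambda)},\qquad b:=\Lambda e^\Lambda\eta .$$
Lemma~\ref{lem:kato} with $a=0$ gives $\int\psi\,(v-bt)^+d\nu\le Cbt\,R^De^{-\sqrt R}\le Cbt$. Since $\psi(z)\nu(\{z\})\ge c$, we get $v(t,z)\le Cbt$. Now exchange $f$ and $f'$.
\end{proof}

\section{A Sobolev Inequality for Random Functions and the Case $D<2$}

The next inequality is false for general random functions. It holds for the flow because the solution is an odd contraction of the noise.

\begin{proposition}\label{prop:sob}
Let $D\le2$. Let $U=U(W)$ be an odd $1$-Lipschitz map into $L^2(X,\nu)$ with $\ov U=0$, and let $\delta^2:=N^{-1}\E\|U\|_2^2$. Then
$$\E\,TV_m(U)\ge cN\delta^{1+2/D}.$$
\end{proposition}
\begin{proof}
We may assume that $\delta>0$. Fix $a\ge6$ and, for $\lambda>0$, put
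$$U_\lambda:=\sign(U)\min\{(|U|-\lambda)^+,(a-1)\lambda\},\qquad V_\lambda:=|U|\chi_{\{|U|>a\lambda\}}.$$
Then $|U-U_\lambda|\le\lambda+V_\lambda$, and so, for any $r>0$,
$$|U_\lambda|\le|U_\lambda-M_rU_\lambda|+M_rV_\lambda+|M_rU|+\lambda .$$
Where $|U|>5\lambda$ we have $|U_\lambda|>4\lambda$, so one of the first three terms on the right exceeds $\lambda$. By Markov's inequality and (H3),
\begin{equation}\label{eq:weak}
\lambda\,\nu(|U|>5\lambda)\le\Lambda r\,TV_m(U_\lambda)+C\|V_\lambda\|_1+\lambda\,\nu(|M_rU|>\lambda).
\end{equation}
We take $r=r(\lambda):=(\Lambda^{1/2}a/\lambda)^{2/D}$ and integrate over $\lambda>\lambda_0:=\delta/10$.

Since $\|U\|_2^2=50\int_0^\infty\lambda\,\nu(|U|>5\lambda)\,d\lambda$ and $25\lambda_0^2N=N\delta^2/4$, the expected integral of the left-hand side of \eqref{eq:weak} is at least $\frac{3}{200}N\delta^2$.

By the coarea formula, $TV_m(U_\lambda)=\int_{\lambda<|s|<a\lambda}P_m(\{U>s\})\,ds$. As $D\le2$, the function $\lambda r(\lambda)$ is nonincreasing. Hence
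$$\int_{\lambda_0}^\infty r(\lambda)TV_m(U_\lambda)\,d\lambda\le\lambda_0r(\lambda_0)\int_0^\infty TV_m(U_\lambda)\frac{d\lambda}\lambda=\lambda_0r(\lambda_0)(\log a)\,TV_m(U).$$
For the second term, $\int_0^\infty\|V_\lambda\|_1\,d\lambda=\|U\|_2^2/a$.

For the third term, $M_rU(x)$ is an odd function of $W$. It vanishes if $r>2L$, and otherwise its Lipschitz constant is at most $\nu(B(x,r))^{-1/2}\le\Lambda^{1/2}r^{-D/2}=\lambda/a$. By \eqref{eq:G2} with $s=h=\lambda/2$,
$$\Pb(|M_{r(\lambda)}U(x)|>\lambda)\le e^{-a^2/8}\,\Pb(M^*U(x)>\lambda/2).$$
Thus the expected integral of the third term is at most $2e^{-a^2/8}\,\E\|M^*U\|_2^2$, which is at most $Ce^{-a^2/8}N\delta^2$. Altogether,
$$N\delta^2\le Ca^{2/D}(\log a)\,\delta^{1-2/D}\,\E\,TV_m(U)+C\big(a^{-1}+e^{-a^2/8}\big)N\delta^2,$$
with $C$ independent of $a$. It remains to choose $a$ large.
\end{proof}

Applying this to $U=S_tW-\ov W$ and using \eqref{eq:basic}, we obtain, for $D\le2$,
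\begin{equation}\label{eq:ode}
\frac{d}{dt}\delta(t)^2\le-c\,\delta(t)^{1+2/D}\quad\hbox{for a.e. }t,\qquad\delta(0)^2\le\Lambda .
\end{equation}

\begin{theorem}\label{thm:sub}
Let $1\le D<2$ and $\tau:=N^{1/D-1/2}$. Then $c\tau\le\E T^*(W)\le C\tau$, and
$$c(1+t)^{-D/(2-D)}\le\delta(t)\le C(1+t)^{-D/(2-D)}\qquad\hbox{for }0\le t\le c\tau .$$
The upper bound on $\delta$ holds for all $t\ge0$.
\end{theorem}
\begin{proof}
The upper bound on $\delta$ follows from \eqref{eq:ode}. It gives $t_0\le C\tau$, and then $\E T^*(W)\le C\tau$ by Lemmas~\ref{lem:time} and~\ref{lem:iso}.

For $2\le r\le L$, a maximal $2r$-separated set $\{z_i\}$ has at least $cNr^{-D}$ points. The functions $\varphi_i:=(1-d(z_i,\cdot)/r)^+$ have disjoint supports, $\|\varphi_i\|_2\ge cr^{D/2}$ and $TV_m(\varphi_i)\le Cr^{D-1}$. Take $r:=C_0(1+t)^{2/(2-D)}$ with $C_0$ large; then $r\le L$ for $t\le c\tau$. By \eqref{eq:basic},
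$$|\langle S_tW-W,\varphi_i\rangle|\le t\,TV_m(\varphi_i)\le\tfrac12\|\varphi_i\|_2,$$
so $\E\langle S_tW,\varphi_i\rangle^2\ge\frac14\|\varphi_i\|_2^2$. Bessel's inequality yields
$$1+N\delta(t)^2=\E\|S_tW\|_2^2\ge cNr^{-D}.$$
The right-hand side is at least $4$ for $t\le c_0\tau$, if $c_0$ is small. For these $t$ we obtain the lower bound on $\delta$, and Lemma~\ref{lem:time} gives $\Pb(T^*(W)\le c_0\tau)\le e^{-1}$.
\end{proof}

\section{The Critical Dimension $D=2$}

Let now $D=2$. By \eqref{eq:ode} the noise decays at least exponentially. The test functions of the last proof give no lower bound for large $t$, because $TV_m(\varphi_i)$ and $\|\varphi_i\|_2$ are now comparable at every scale. We estimate instead how far the influence of a point has travelled by time $t$.

\subsection{The Response Kernel}\label{sec:kernel}
Fix a deterministic $f$ and define
$$k_t(x,y):=\E\big[S_t(f+W)(x)\,W(y)\big],\qquad K_t\varphi(x):=\int_Xk_t(x,y)\varphi(y)\,d\nu(y).$$
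Given $\varphi\ne0$, write $W=W^\perp+\gamma\varphi/\|\varphi\|_2$, where $\gamma$ is a standard Gaussian independent of $W^\perp\perp\varphi$. Then
\begin{equation}\label{eq:K}
K_t\varphi=\|\varphi\|_2\,\E[\gamma\,q_t(\gamma)],\qquad q_t(s):=S_t\Big(f+W^\perp+s\frac{\varphi}{\|\varphi\|_2}\Big).
\end{equation}
If $\varphi\ge0$, then $q_t(s)(x)$ is nondecreasing and Lipschitz in $s$, so $K_t\varphi\ge0$. Since the flow commutes with the addition of constants, $K_t1=1$. Therefore $\pi_t:=N^{-1}k_t\,\nu\otimes\nu$ is a probability measure on $X\times X$.

For $z\in X$ and $R\ge\Lambda$ consider a ball and two annuli,
$$B:=B(z,R),\qquad F:=B(z,4R)\setminus B(z,R),\qquad H:=B(z,11R)\setminus B(z,4R).$$
The next lemma is the key step. We raise the datum on $B$, and raise it $A$ times more on $H$. The resulting difference cannot grow on $B$ until it has crossed $F$.

\begin{lemma}[Local maximum principle]\label{lem:max}
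For all $A\ge1$ and $t\ge0$,
\begin{equation}\label{eq:max}
A\,\pi_t(B\times H)\le\pi_t\big(B\times(X\setminus B)\big)+CA^2\int_0^t\big[\pi_s(F\times B)+\pi_s(F\times H)\big]\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi:=\chi_B+A\chi_H$. Since $D=2$,
\begin{equation}\label{eq:norm}
\|\varphi\|_2\le CAR .
\end{equation}
With the notation of \eqref{eq:K}, let $\gamma'$ be a standard Gaussian independent of $W$, and put
$$v(t):=|q_t(\gamma)-q_t(\gamma')|,\qquad\sigma:=\frac{|\gamma-\gamma'|}{\|\varphi\|_2}.$$
As the flow preserves order, $v$ is the difference of two solutions, and $v(0)=\sigma\varphi$.

Let $\psi:=\min\{1,(3-d(z,\cdot)/R)^+\}$. Then $\psi=1$ on $B$ and $\psi=0$ on $H$, so $\psi\,(v(0)-\sigma)^+=0$. By (H1) and $R\ge\Lambda$, we have $|\nabla\psi|\le(\Lambda/R)\chi_F$. Lemma~\ref{lem:kato} with $a=\sigma$ and $b=0$ gives
$$\int_B(v(t)-\sigma)\,d\nu\le\int_X\psi\,(v(t)-\sigma)^+d\nu\le\frac\Lambda R\int_0^t\nu\big(F\cap\{v(s)>\sigma\}\big)\,ds .$$
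Multiplying by $\sigma$ and using $v\ge0$,
\begin{equation}\label{eq:path}
\int_B(\sigma v(t)-\sigma^2)\,d\nu\le\frac\Lambda R\int_0^t\!\int_Fv(s)\,d\nu\,ds .
\end{equation}

We now take expectations. By the monotonicity of $q_t$ and \eqref{eq:K},
$$\E[\sigma v(t)]=\frac{\E\big[(\gamma-\gamma')(q_t(\gamma)-q_t(\gamma'))\big]}{\|\varphi\|_2}=\frac{2K_t\varphi}{\|\varphi\|_2^2},\qquad\E\sigma^2=\frac2{\|\varphi\|_2^2}.$$
Moreover, \eqref{eq:G3}, applied conditionally on $W^\perp$, gives $\E v(s)\le\sqrt{2\pi}\,K_s\varphi/\|\varphi\|_2$. Hence \eqref{eq:path} and \eqref{eq:norm} imply
$$\int_B(K_t\varphi-1)\,d\nu\le CA\int_0^t\!\int_FK_s\varphi\,d\nu\,ds .$$
Since $K_t\varphi-1=K_t(A\chi_H-\chi_{X\setminus B})$, dividing by $N$ gives \eqref{eq:max}.
\end{proof}

\begin{proposition}\label{prop:spread}
For every $f$ and every $t\ge0$,
$$I(t):=\int_{X\times X}d(x,y)^{1/2}\,d\pi_t(x,y)\le Ce^{Ct}.$$
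Consequently,
\begin{equation}\label{eq:var}
\int_X\Var\big(S_t(f+W)(x)\big)\,d\nu(x)\ge cNe^{-Ct}.
\end{equation}
\end{proposition}
\begin{proof}
We integrate \eqref{eq:max} with respect to $d\mu:=R^{-5/2}dR\,d\nu(z)$ on $[\Lambda,\infty)\times X$. Fix $x,y\in X$ and let $\rho:=d(x,y)$.

For $j\in\{1,4\}$, consider the set of $(R,z)$ with $d(z,x)<jR\le d(z,y)$. On its part where $r\le R\le2r$, $r\ge\Lambda$, we have $z\in B(x,8r)$, and for each $z$ the admissible $R$ lie in an interval of length $\min\{r,\rho\}$. This part has $\mu$-measure at most $Cr^{-1/2}\min\{r,\rho\}$. Summing over $r=2^i\Lambda$, the whole set has measure at most $C\rho^{1/2}$. The same is true with $x$ and $y$ exchanged. Therefore each of the three conditions
$$(x,y)\in B\times(X\setminus B),\qquad(x,y)\in F\times B,\qquad(x,y)\in F\times H$$
holds on a set of $(R,z)$ of $\mu$-measure at most $C\rho^{1/2}$.

On the other hand, suppose that $\rho\ge10\Lambda$. If $\rho/10\le R\le\rho/5$ and $z\in B(x,R)$, then $4R<d(z,y)<11R$, that is, $(x,y)\in B\times H$. By (H2), these $(R,z)$ have $\mu$-measure at least $c\rho^{1/2}$.

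By Fubini's Theorem we conclude that
$$cA\big(I(t)-\sqrt{10\Lambda}\big)\le C\,I(t)+CA^2\int_0^tI(s)\,ds,$$
with $c,C$ independent of $A$. Fix $A\ge1$ with $cA\ge2C$. Since $I\le\sqrt L<\infty$, the first term on the right can be absorbed, and we get $I(t)\le C+C\int_0^tI$. Gronwall's Lemma proves the first claim.

Now let $r:=1+4I(t)^2$. By Markov's inequality, $\pi_t(\{d(x,y)<r\})\ge1/2$. By the Cauchy--Schwarz inequality and (H2),
$$\frac{N^2}4\le\Big(\iint_{d(x,y)<r}k_t\,d\nu\,d\nu\Big)^2\le\Lambda Nr^2\iint k_t^2\,d\nu\,d\nu .$$
The variables $\nu(\{y\})^{1/2}W(y)$ are centred and orthonormal, so Bessel's inequality gives $\Var(S_t(f+W)(x))\ge\int k_t(x,y)^2d\nu(y)$. Since $r\le Ce^{Ct}$, \eqref{eq:var} follows.
\end{proof}

\subsection{Extinction Time and Decay}

\begin{theorem}\label{thm:crit}
Let $D=2$. Then:
\begin{enumerate}
\item[(i)] $\delta(t)\le Ce^{-ct}$ for all $t\ge0$, and $\delta(t)\ge ce^{-Ct}$ for $0\le t\le c\log N$.
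\item[(ii)] For every $f$, \ $\Pb\big(T^*(f+W)\le c\log N\big)\le e^{-\sqrt N}$.
\item[(iii)] $c\log N\le\E T^*(W)\le C\log N$ and $\Var T^*(W)\le C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bound in (i) follows from \eqref{eq:ode}. In (ii) we may assume that $\ov f=0$. With $Y_t$ as in Lemma~\ref{lem:time}, \eqref{eq:var} gives
$$1+\E Y_t^2=\E\|S_t(f+W)\|_2^2\ge cNe^{-Ct}.$$
The right-hand side exceeds $2\sqrt N+2$ for $t\le c_0\log N$, if $c_0$ is small. For $f=0$ this is the lower bound in (i), and in general Lemma~\ref{lem:time} gives (ii).

By (i), $t_0\le C\log N$, and $\kappa\ge c$ by Lemma~\ref{lem:iso}. So the bounds on $\E T^*(W)$ follow from Lemma~\ref{lem:time} and (ii). The same lemma gives $\E\big[((T^*(W)-t_0)^+)^2\big]\le\kappa^{-2}$. For $0\le s\le t_0$, \eqref{eq:ode} shows that $N\delta(t_0-s)^2\ge e^{cs}$, whence
$$\Pb(T^*(W)\le t_0-s)\le\exp\big(\tfrac12-\tfrac12e^{cs}\big).$$
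Thus $\E(T^*(W)-t_0)^2\le C$.
\end{proof}

\subsection{The TVF versus the ROF Model}
For a finite set $A\subset\Z^2$, let $|\partial A|$ be the number of edges of $\Z^2$ with exactly one end in $A$. We use the following result: for independent standard Gaussians $W(x)$,
\begin{equation}\label{eq:DW}
\E\max_{\emptyset\ne A\subset\{1,\dots,n\}^2}\frac{\big|\sum_{x\in A}W(x)\big|}{|\partial A|}\le C(\log n)^{3/4}.
\end{equation}
It is proved for connected sets in \cite{DW} (see Section 2.4 there), following \cite{LS} and \cite{Tal}. Splitting $A$ into components gives the general case.

\begin{corollary}\label{cor:rof}
On the standard $n\times n$ grid,
$$\E T^*(W)\ge c\,(\log n)^{1/4}\;\E\|W-\ov W\|_{m,*}.$$
\end{corollary}
\begin{proof}
By the coarea formula, $\|W-\ov W\|_{m,*}$ is the maximum of $|\sum_A(W-\ov W)|/P_m(A)$ over the sets with $0<|A|\le n^2/2$. For such a set, $|A|/n\le|A|^{1/2}\le CP_m(A)$ by Lemma~\ref{lem:iso}. At most $2|A|/n$ rows and columns are contained in $A$, and any other row or column which meets $A$ contains an edge of the grid leaving $A$. Hence $|\partial A|\le CP_m(A)$. Also $|A||\ov W|\le Cn|\ov W|P_m(A)$ and $\E(n|\ov W|)\le1$. So \eqref{eq:DW} gives $\E\|W-\ov W\|_{m,*}\le C(\log n)^{3/4}$, and we apply Theorem~\ref{thm:crit}.
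\end{proof}

\subsection{The Classical TVF in the Plane}
Let $\Omega:=(0,n)^2$ with Lebesgue measure and $N:=n^2$. In this subsection $S_t$ is the gradient flow of $\int_\Omega|Du|$ in $L^2(\Omega)$, that is, the flow of
$$u_t={\rm div}\Big(\frac{Du}{|Du|}\Big)$$
with Neumann boundary conditions. The noise $W$ is constant on each unit square (pixel), with independent standard Gaussian values. We define $T^*$ and $\delta$ as before.

\begin{theorem}\label{thm:classical}
Statements {\rm(i)--(iii)} of Theorem~\ref{thm:crit} hold for the classical flow, for every $f\in L^2(\Omega)$ and all large $n$, with absolute constants.
\end{theorem}
\begin{proof}
By \cite[Chapter 2]{ACM}, $S_t$ is an order preserving semigroup of $L^2$-contractions, which are odd, preserve the mean and commute with the addition of constants. For a.e.\ $t$ there is a field $\z$ with $\|\z\|_\infty\le1$ and zero normal trace such that $u_t={\rm div}\,\z$ and $(\z,Du)=|Du|$, in the sense of Anzellotti's pairing \cite{Anz}. In particular, the energy identity in \eqref{eq:basic} holds. The Sobolev--Poincar\'e inequality on a square is scale invariant, so $\kappa\ge c$ and Lemma~\ref{lem:time} holds.

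Let $M_r$ be the average on $B(x,r)\cap\Omega$. These sets have measure comparable to $r^2$ for $0<r\le2\,{\rm diam}\,\Omega$, and (H3) holds for all $r>0$ because $\Omega$ is convex. Together with the coarea formula and the bounds on $M_r$ and $M^*$, this is all that the proof of Proposition~\ref{prop:sob} uses. Hence \eqref{eq:ode} holds.

Let us check the substitute for Lemma~\ref{lem:kato}. For two solutions $u,u'$ and $v:=u'-u$,
$$(\z'-\z,Dv)=|Du'|-(\z,Du')+|Du|-(\z',Du)\ge0$$
as a measure. By Anzellotti's chain rule \cite[Proposition 2.8]{Anz}, also $(\z'-\z,Dp(v))\ge0$ for every smooth, Lipschitz and nondecreasing $p:\R\to[0,1]$. For smooth $\psi\ge0$, Green's formula then gives $\int_\Omega\psi\,p(v)\,v_t\le2\int_\Omega p(v)|\nabla\psi|$. Integrating in time and letting $p$ increase to $\chi_{(\sigma,\infty)}$,
\begin{equation}\label{eq:katoc}
\int_\Omega\psi\,(v(t)-\sigma)^+\le\int_\Omega\psi\,(v(0)-\sigma)^++2\int_0^t\!\int_{\{v(s)>\sigma\}}|\nabla\psi| .
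\end{equation}

Finally, let $X$ be the set of pixels, with the counting measure and the $\ell^\infty$ distance between centres. Define $k_t$ as in Section~\ref{sec:kernel}, reading $S_t(f+W)(x)$ as the average over the pixel $x$, and regard $B,F,H$ as unions of pixels. Choose a smooth $\psi:\ov\Omega\to[0,1]$ equal to $1$ on $B$, vanishing outside $B\cup F$, and with $|\nabla\psi|\le C/R$. Then \eqref{eq:katoc} gives \eqref{eq:path}, with $C$ in place of $\Lambda$. The rest of the proofs of Lemma~\ref{lem:max} and Proposition~\ref{prop:spread} involves only pixel averages, so \eqref{eq:var} holds for these averages. By Jensen's inequality, $\E\|S_t(f+W)\|_2^2\ge cNe^{-Ct}$. We conclude as in Theorem~\ref{thm:crit}.
\end{proof}

\section{Asymptotic Behaviour in Dimension $D>2$}

Let $D>2$; then $c\le\kappa\le C$ by Lemma~\ref{lem:iso}. For a function $u$ with zero mean we set
$$[u]:=\max\big\{r^{D/2}|M_ru(x)|\ :\ x\in X,\ r=1,2,4,\dots\big\},$$
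so that $\|u\|_\infty\le[u]$. We first show that a bound on $[u]$ forces extinction, and then that such a bound holds for noise.

\begin{lemma}\label{lem:sup}
There is a constant $C_1$ with the following property. Let $u$ be a solution with zero mean, $Q>0$ and $\theta:=C_1Q^{2/D}\|u(s)\|_\infty^{1-2/D}$. If $[u(t)]\le Q$ for $s\le t\le s+\theta$, then $u(s+\theta)=0$.
\end{lemma}
\begin{proof}
The function $a(t):=\|u(t)\|_\infty$ is Lipschitz. Take $t\in(s,s+\theta)$ at which $a$ is positive and differentiable and \eqref{eq:flow} holds. Changing the sign of $u$ if needed, the set $A:=\{u(t)=a(t)\}$ is not empty. For $x\in A$ the function $a-u(\cdot,x)$ has a minimum at $t$, so $u_t(x)=a'$. Integrating \eqref{eq:flow} over $A$, we find that $a'\nu(A)=-P_m(A)$.

Let $r$ be the smallest power of $2$ with $r\ge(2Q/a)^{2/D}>1$. Then $M_ru\le a/2$. Since $u\ge a(2\chi_A-1)$, this gives $M_r\chi_A\le3/4$, and by (H3), $\nu(A)/4\le\Lambda rP_m(A)$. Thus $a'\le-c(a/Q)^{2/D}$, and the lemma follows by integration.
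\end{proof}

\begin{lemma}\label{lem:morrey}
Let $z\in X$, $R\ge C$, $f:=W\chi_{B(z,R)}$ and $u(t):=S_tf-\ov f$. With probability at least $1-1/R$,
$$\sup_{0\le t\le R}[u(t)]\le C\sqrt{\log R}\qquad\hbox{and}\qquad T^*(f)\le C_2\sqrt{\log R},$$
where $C_2$ depends only on $D$ and $\Lambda$.
\end{lemma}
\begin{proof}
We have $\|u(t)\|_1\le2\|f\|_1$ and $\E\|f\|_1\le CR^D$. So $\|f\|_1\le R^{D+2}$ outside an event of probability $CR^{-2}$, and then $r^{D/2}|M_ru(t)|\le C$ for all $t$ and all $r\ge R^4$.

Let $r<R^4$ be a power of $2$. Then $Z_x(t):=r^{D/2}M_ru(t)(x)$ is an odd, $\Lambda^{1/2}$-Lipschitz function of $W$. By \eqref{eq:G2} and Markov's inequality,
$$\sum_{x\in X}\Pb(|Z_x(t)|>1+h)\le e^{-h^2/2\Lambda}\sum_{x\in X}\E|Z_x(t)|\le CR^{3D}e^{-h^2/2\Lambda}.$$
Since $|u_t|\le1$, $Z_x$ is $R^{2D}$-Lipschitz in $t$. It is therefore enough to consider the times in $[0,R]$ which are multiples of $R^{-2D}$. A union bound over these times and over $r$, with $h=C\sqrt{\log R}$, proves the first estimate. The second follows from it by Lemma~\ref{lem:sup} with $s=0$.
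\end{proof}

\begin{theorem}\label{thm:super}
Let $D>2$. Then $ce^{-Ct^2}\le\delta(t)\le Ce^{-ct^2}$ for all $t\ge0$, and
$$c\sqrt{\log N}\le\E T^*(W)\le C\sqrt{\log N}.$$
\end{theorem}
\begin{proof}
By \eqref{eq:basic}, $|S_tW(x)-\ov W|\ge|W(x)-\ov W|-t$, and $W(x)-\ov W$ is Gaussian with variance at least $1/(2\Lambda)$. This gives the lower bound on $\delta$.

For the upper bound we may assume that $t$ is large. Define $R$ by $C_2\sqrt{\log R}=t$, fix $z\in X$, and let $f:=W\chi_{B(z,R)}$. The variable $Y:=\|S_tf-\ov f\|_2$ is $1$-Lipschitz and, by Lemma~\ref{lem:morrey}, vanishes with probability at least $1-1/R$. By \eqref{eq:G1}, $\E Y\le C$ and $\E Y^4\le C$, so $\E Y^2\le CR^{-1/2}$. Next, $\E(\ov f-\ov W)^2$ is zero if $R>L$, and at most $1/N\le C/R$ otherwise. With Corollary~\ref{cor:local} we obtain
$$\E\big(S_tW(z)-\ov W\big)^2\le C\big(t^2R^{-1}+R^{-1/2}\big)\le Ce^{-ct^2}.$$
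The bounds on $\E T^*(W)$ now follow from Lemma~\ref{lem:time}.
\end{proof}

We call the space {\it vertex-transitive} if the weights are invariant under a transitive group of permutations of $X$.

\begin{theorem}\label{thm:const}
Fix $D>2$, $\Lambda$ and $\varepsilon\in(0,1)$. With probability tending to $1$ as $N\to\infty$,
$$T^*(W)\le(1+\varepsilon)\frac{\sqrt{2\log N}}\kappa .$$
On vertex-transitive spaces, $\kappa\,T^*(W)/\sqrt{2\log N}\to1$ in probability.
\end{theorem}
\begin{proof}
Let $\ell:=\sqrt{2\log N}$, $s:=(1+\varepsilon/2)\ell/\kappa$ and $u(t):=S_tW-\ov W$. Fix $R\ge1$ and let $f_z:=W\chi_{B(z,R)}$. Since $\E\|f_z\|_2\le CR^{D/2}$, \eqref{eq:G1} and a union bound over the at most $\Lambda N$ points show that $\max_z\|f_z\|_2\le\kappa s$ with probability tending to $1$. In that case \eqref{eq:MST} gives $S_sf_z=\ov{f_z}$ for every $z$, and $|\ov{f_z}|\le2\ell/\sqrt N$. By Corollary~\ref{cor:local}, with probability tending to $1$,
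$$\|u(s)\|_\infty\le C\ell R^{-1/2}.$$
Lemma~\ref{lem:morrey}, with radius $2L$, gives $[u(t)]\le C\ell$ for all $t\le2L$, also with probability tending to $1$. By Lemma~\ref{lem:sup},
$$T^*(W)\le s+C\ell R^{-(1/2-1/D)}.$$
The first claim follows by choosing $R$ large in terms of $\varepsilon$.

By the coarea formula and Minkowski's inequality, the infimum defining $\kappa$ is attained at some $\chi_A$, and we may take $\nu(A)\le N/2$. Then $P_m(A)\le\kappa\,\nu(A)^{1/2}$. Since $D>2$, Lemma~\ref{lem:iso} shows that $|A|\le C$. Suppose that the space is vertex-transitive. A uniformly random image of $A$ under the group meets a given set $A'$ with probability at most $|A||A'|/|X|$. So we can choose, one after another, at least $|X|/|A|^2\ge cN$ disjoint images $A_i$. The variables $\gamma_i:=\nu(A)^{-1/2}\int_{A_i}W\,d\nu$ are independent standard Gaussians, and \eqref{eq:MST} gives
$$\kappa\,T^*(W)\ge\max_i\gamma_i-C|\ov W|.$$
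Since $\max_i\gamma_i/\ell\to1$ in probability, the proof is complete.
\end{proof}

\begin{example}
Consider the standard torus $(\Z/n\Z)^D$, $D\ge3$. For large $n$, a set $A$ of bounded cardinality can be regarded as a subset of $\Z^D$, where $P_m(A)\ge|A|^{1-1/D}$ by the Loomis--Whitney inequality, with equality for a point. Hence $\kappa\to1$, and
$$\frac{T^*(W)}{\sqrt{2D\log n}}\to1\quad\hbox{in probability.}$$
\end{example}

\begin{remark}
(1) For $D\ne2$, $\E T^*(W)$ and $\E\|W-\ov W\|_{m,*}$ have the same order. One inequality is \eqref{eq:MST}. For the other, test with $\varphi=\pm d(z,\cdot)$ if $D<2$, and use $\|W-\ov W\|_{m,*}\ge\|W-\ov W\|_\infty$ if $D>2$. Thus the gap found in Corollary~\ref{cor:rof} is special to dimension two.

\noindent(2) On the standard planar grid, Theorem~\ref{thm:crit} shows that $T^*(W)$ has bounded fluctuations around a deterministic time of order $\log n$. We do not know whether $\E T^*(W)/\log n$ has a limit.
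\end{remark}

\end{document}
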